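\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\GCH}{GCH}
\DeclareMathOperator{\KH}{KH}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\res}{\upharpoonright}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Independence of higher Kurepa hypotheses: a short proof]{A short proof of the independence of higher Kurepa hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedman and Golshani proved that an inaccessible cardinal is
equiconsistent with $\GCH$ together with the failure of the Kurepa
hypothesis at exactly one prescribed finite gap. We give a short proof of
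both directions. The model is obtained from a Levy collapse and a single
generic tree, and the inaccessible is recovered by counting collapsed
Skolem hulls.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the theorem of Friedman and Golshani
\cite{FG} that the finite-gap forms of Chang's generalized Kurepa
hypothesis are independent of one another. We use only textbook facts about
forcing and relative constructibility.

\begin{definition}
$(a)$ Let $\lambda<\mu$ be infinite cardinals. $\KH(\mu,\lambda)$ asserts
that there is $\mathcal F\subseteq\mathcal P(\mu)$ with
$|\mathcal F|\geq\mu^+$ such that, whenever $x\in[\mu]^\lambda$, the set of
traces $\mathcal F\res x=\{b\cap x:b\in\mathcal F\}$ has size at most
$\lambda$.

$(b)$ For $1\leq n<\omega$, the Gap-$n$-Kurepa hypothesis asserts
$\KH(\lambda^{+n},\lambda)$ for every infinite cardinal $\lambda$.
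\end{definition}

Jensen showed that in $L$, $\KH(\mu,\lambda)$ holds whenever $\mu$ is
regular (see \cite{De}, Chapter VII). The following extension goes back to
Solovay when $\mu=\aleph_1$. It is stated in \cite{FG}, Remark 1.4, and
proved there under the assumption $\mu^\lambda=\mu$. We prove it in
Section 3, independently of Section 2 and without using Jensen's theorem.

\begin{theorem}\label{inner}
Let $\lambda<\mu$ be infinite cardinals with $\mu$ regular. If $\mu^+$ is
not inaccessible in $L$, then $\KH(\mu,\lambda)$ holds.
\end{theorem}

Our goal is the main theorem of \cite{FG}.

\begin{theorem}[Friedman--Golshani]\label{main}
For each $n\geq1$, the following are equiconsistent over $\mathrm{ZFC}$:

$(a)$ There is an inaccessible cardinal.

$(b)$ $\GCH$ holds, and for $1\leq m<\omega$ the Gap-$m$-Kurepa hypothesis
holds if and only if $m\neq n$.
\end{theorem}

As in \cite{FG}, the instance that fails in our model is
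$\KH(\aleph_n,\aleph_0)$.

\begin{remark}
In \cite{FG}, each instance $\KH(\aleph_n,\aleph_i)$, $0<i<n$, is forced by
its own two-cardinal poset. These posets have different chain conditions,
and they and their quotients are closed only modulo coding functions.
Wu \cite{Wu} streamlines the posets but retains the coding. Here one
ordinary tree, in which small sets of nodes have few limits, witnesses all
these instances. Its forcing has a dense $\aleph_n$-closed subset, and no
coding, amalgamation or covering argument is needed. In the other
direction, we write down $\mu^+$ sets and count their traces. This replaces
the diagonalization and the comparison of direct limits in \cite{FG}.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The plan of collapsing an inaccessible to
$\aleph_{n+1}$ while adding witnesses for the smaller gaps is that of
\cite{FG}. Our tree forcing is a variant of Stewart's (see \cite{Je}).
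Viewing such a forcing as adding a tree and then a product of branches,
alongside a Levy collapse, follows Shelah and Jin \cite{SJ}. Completing
levels of small cofinality to obtain a closed quotient appears in
\cite{FG} and \cite{Wu}, and our sparseness condition is akin to the
omission of Cantor subtrees in Todor\v{c}evi\'c \cite{To}. Lemma
\ref{fails} is Silver's argument \cite{Si}. Claim \ref{count} rests on the
classical condensation idea of Solovay and Jensen; for a branch-by-branch
use of it on $\omega_1$, see Po\'or and Shelah \cite{PS}.
\end{remark}

\section{Proof that Con$(a)$ implies Con$(b)$}

Work in $L$. Let $\kappa$ be inaccessible, fix $n\geq1$, and put
$\mu=\aleph_n$. Theorem \ref{inner} lets us concentrate on families of
subsets of $\mu$.

\begin{lemma}\label{other}
Consider a generic extension of $L$ whose cardinals are the $L$-cardinals
outside the interval $(\mu,\kappa)$. In it, $\KH(\nu,\lambda)$ holds for
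all regular $\nu\neq\mu$ and all infinite cardinals $\lambda<\nu$.
\end{lemma}

\begin{proof}
We have $\nu^+=(\nu^+)^L$, so Theorem \ref{inner} applies in the extension.
\end{proof}

{\bf Case 1.} $n=1$.

Force with $\Col(\omega_1,<\kappa)$. This preserves $\GCH$ and, by Silver
\cite{Si}, makes $\KH(\aleph_1,\aleph_0)$ false. (The proof is that of
Lemma \ref{fails} below, with the tree omitted.) Lemma \ref{other} gives
the Gap-$m$-Kurepa hypothesis for every $m\geq2$.

\medskip

{\bf Case 2.} $n\geq2$.

A \emph{tree} is a nonempty subset of ${}^{<\mu}\mu$ closed under initial
segments. For a set $M$ of sequences, let $\overline M$ be the set of
unions of nonempty $\subseteq$-chains in $M$. Call a tree $t$
\emph{sparse} if
\[
|t\cap\overline M|\leq|M|+\aleph_1\quad\text{for every }M.
\]
It suffices to check this for $M\subseteq t$, since
$t\cap\overline M=t\cap\overline{M\cap t}$.

Let $\mathbb S$ consist of the trees $t$ of size less than $\mu$ such that:
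\begin{itemize}
\item[(S1)] for some $\alpha_t<\mu$, every node of $t$ is an initial
segment of a node of $t$ of length $\alpha_t$;
\item[(S2)] the union of any countable chain in $t$ belongs to $t$;
\item[(S3)] $t$ is sparse.
\end{itemize}
We call $\alpha_t$ the \emph{height} of $t$, and the nodes of length
$\alpha_t$ its \emph{top level}. Put $t'\leq t$ if $t$ is the set of nodes
of $t'$ of length at most $\alpha_t$. By $\GCH$, $|\mathbb S|\leq\mu$.

Let $\mathbb Q$ consist of the pairs $(t,f)$, where $t\in\mathbb S$ and $f$
is a partial function from $\kappa$ to $t$ of size less than $\mu$. Put
$(t',f')\leq(t,f)$ if $t'\leq t$, $\dom f'\supseteq\dom f$, and
$f'(\xi)\supseteq f(\xi)$ for all $\xi\in\dom f$. Call $(t,f)$ \emph{full}
if $f$ is a bijection from its domain onto the top level of $t$. We shall
force with
\[
\mathbb R=\mathbb Q\times\Col(\mu,<\kappa).
\]

\begin{lemma}\label{closed}
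$(a)$ Every $(t,f)\in\mathbb Q$ has a full extension of height
$\alpha_t+1$.

$(b)$ Every descending sequence of full conditions of length less than
$\mu$ has a full lower bound.
\end{lemma}

\begin{proof}
$(a)$ Using (S1) and enlarging $\dom f$, we may assume that $\ran f$ is the
top level of $t$. Take an injection $e:\dom f\to\mu$, and let
$f'(\xi)=f(\xi)^\frown\langle e(\xi)\rangle$ and $t'=t\cup\ran f'$. Then
(S1) and (S2) hold for $t'$. So does (S3), because a sequence of successor
length is in $\overline M$ only if it is in $M$.

$(b)$ Let the sequence be $\langle(t_i,f_i):i<\delta\rangle$, and write
$\alpha_i=\alpha_{t_i}$. Comparable full conditions of equal height
coincide. So we may assume that $\delta$ is an infinite regular cardinal
and that the $\alpha_i$ increase strictly, with supremum $\alpha$. Define:
\begin{itemize}
\item $u=\bigcup_{i<\delta}t_i$;
\item $f(\xi)=\bigcup\{f_i(\xi):i<\delta,\ \xi\in\dom f_i\}$ for
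$\xi\in\bigcup_{i<\delta}\dom f_i$;
\item $c=$ the set of sequences of length $\alpha$ that are unions of
countable chains in $u$;
\item $t=u\cup c\cup\ran f$.
\end{itemize}
Then $t$ is a tree with top level $c\cup\ran f$, it end-extends each $t_i$,
and $f$ is injective. As $n\geq2$, we have
$|t|\leq\aleph_{n-1}^{\aleph_0}=\aleph_{n-1}$. Every node of $u$ lies below
some $f(\xi)$, which gives (S1). A countable chain in $t$ either contains a
top node, or lies in some $t_i$, or has its union in $c$. This gives (S2).

For (S3), let $M\subseteq t$ and $\lambda=|M|+\aleph_1$. Since
$\overline M=M\cup\overline{M\cap u}$, we may assume $M\subseteq u$. If
$\delta>\lambda$, then $M\subseteq t_i$ for some $i$, and
$t\cap\overline M=t_i\cap\overline M$ has size at most $\lambda$. If
$\delta\leq\lambda$, we count the three parts of $t$ separately.
\begin{itemize}
\item Each $t_i$ is sparse, so
$|u\cap\overline M|\leq\delta\cdot\lambda=\lambda$.
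\item A node of $c\cap\overline M$ has length of countable cofinality, so
it is the union of a countable chain in $M$. Since
$\aleph_1\leq\lambda<\aleph_n$, there are at most
$\lambda^{\aleph_0}=\lambda$ such nodes.
\item Fix $i<\delta$. If $\xi\in\dom f_i$ and $f(\xi)\in\overline M$, then
$f_i(\xi)=s\res\alpha_i$ for some $s\in M$. As $f_i$ is injective, there
are at most $\lambda$ such $\xi$. Letting $i$ vary, we get
$|\ran f\cap\overline M|\leq\delta\cdot\lambda=\lambda$.
\end{itemize}
Thus $t\in\mathbb S$. To obtain a full lower bound, extend $f$ to a
bijection onto the top level, using new ordinals below $\kappa$.
\end{proof}

Let $K$ be $\mathbb R$-generic over $L$, let $G$ be the set of trees
occurring in $K$, and let $T=\bigcup G$. By Lemma \ref{closed},
$\mathbb R$ has a dense $\mu$-closed subset, so it adds no sequences of
elements of $L$ of length less than $\mu$. Iterating the two parts of that
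lemma shows that the heights of the trees in $G$ are unbounded in $\mu$.
Hence $|T|=\mu$. Every subset of $T$ of size less than $\mu$ belongs to $L$
and is contained in a member of $G$.

In $L[G]$, let $\mathbb B$ be the set of pairs $(f,p)$, where $f$ is a
partial function from $\kappa$ to $T$ of size less than $\mu$ and
$p\in\Col(\mu,<\kappa)$, ordered by coordinatewise extension. This is a
product, with supports of size less than $\mu$, of $\kappa$ posets of size
less than $\kappa$. For $\theta<\kappa$ it splits as
$(\mathbb B\res\theta)\times(\mathbb B\res[\theta,\kappa))$. The first
factor has size less than $\kappa$, and both are countably closed by (S2).

\begin{lemma}\label{factor}
$(a)$ $G$ is $\mathbb S$-generic over $L$, and $L[K]=L[G][H]$ for some $H$
which is $\mathbb B$-generic over $L[G]$.

$(b)$ $\mathbb B$ has the $\kappa$-c.c.\ in $L[G]$.

$(c)$ The cardinals of $L[K]$ are the $L$-cardinals outside $(\mu,\kappa)$,
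and $\GCH$ holds in $L[K]$.
\end{lemma}

\begin{proof}
$(a)$ The map $(t,f,p)\mapsto t$ is a projection onto $\mathbb S$, since
$t'\leq t$ implies $(t',f,p)\leq(t,f,p)$. The quotient is
$\{(t,f,p)\in\mathbb R:t\in G\}$. If $(f,p)\in\mathbb B$, then $(t,f,p)$
lies in the quotient for every sufficiently high $t\in G$. So
$(t,f,p)\mapsto(f,p)$ maps the quotient onto $\mathbb B$ and preserves order
and incompatibility.

$(b)$ As $|\mathbb S|\leq\mu$, $\kappa$ is inaccessible in $L[G]$. Given
$\kappa$ conditions, we can thin them out to $\kappa$ conditions whose
supports form a $\Delta$-system and which agree on its root. These are
pairwise compatible.

$(c)$ No bounded subsets of $\mu$ are added, so cardinals up to $\mu$ and
$\GCH$ below $\mu$ are preserved. The Levy collapse destroys the cardinals
in $(\mu,\kappa)$. By $(a)$ and $(b)$, $\mathbb R$ has the $\kappa$-c.c., so
the remaining cardinals survive. Since $|\mathbb R|=\kappa$, counting nice
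names bounds $2^\nu$ by $(\kappa^\nu)^L$. This is $\kappa$ for $\nu=\mu$,
and $\nu^+$ for $\nu\geq\kappa$.
\end{proof}

\begin{lemma}\label{holds}
If $m\neq n$, then $L[K]$ satisfies the Gap-$m$-Kurepa hypothesis.
\end{lemma}

\begin{proof}
By Lemmas \ref{other} and \ref{factor}$(c)$, we need only consider
$\lambda$ with $\lambda^{+m}=\mu$. As $m\neq n$, we have
$\aleph_1\leq\lambda<\mu$. For $\xi<\kappa$ let
\[
b_\xi=\{s\in T:s\subseteq f(\xi)\text{ for some }(t,f,p)\in K
\text{ with }\xi\in\dom f\}.
\]
Any ordinal below $\kappa$ can be added to $\dom f$, and full conditions
above any given height are dense. So the $b_\xi$ are $\kappa=\mu^+$
distinct cofinal branches of $T$.

Let $x\in[T]^\lambda$. Then $x\in L$ and $x\subseteq t$ for some $t\in G$.
If $b_\xi\cap x$ is nonempty, its union $s$ belongs to $t\cap\overline x$,
and $b_\xi\cap x=\{r\in x:r\subseteq s\}$. Since $t$ is sparse, there are at
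most $\lambda$ such traces. Identifying $T$ with $\mu$, we see that
$\{b_\xi:\xi<\kappa\}$ witnesses $\KH(\mu,\lambda)$.
\end{proof}

\begin{lemma}\label{fails}
$L[K]$ satisfies $\neg\KH(\aleph_n,\aleph_0)$.
\end{lemma}

\begin{proof}
In $L[K]$, suppose that $\mathcal F\subseteq\mathcal P(\mu)$ and that
$F_x=\mathcal F\res x$ is countable for every $x\in[\mu]^{\aleph_0}$. The
set $[\mu]^{\leq\aleph_0}$ is the same in $L$ and $L[K]$ and has size $\mu$
in $L$, so $\langle F_x:x\in[\mu]^{\aleph_0}\rangle$ is coded by a subset of
$\mu$. By the $\kappa$-c.c., this sequence belongs to
$W=L[G][H\res\theta]$ for some $\theta<\kappa$. As $\kappa$ is inaccessible
in $W$, the set $\mathcal P(\mu)\cap W$ has size $\mu$ in $L[K]$. It is
therefore enough to prove $\mathcal F\subseteq W$.

Suppose otherwise, and work in $W$, where $\mathbb B\res[\theta,\kappa)$ is
still countably closed. For some name $\dot b$, a condition $q_\emptyset$
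of this forcing forces that $\dot b$ is a subset of $\mu$ outside $W$ and
that $\dot b\cap x\in F_x$ for all $x\in[\mu]^{\aleph_0}$. No extension of
$q_\emptyset$ decides all of $\dot b$. So for $s\in{}^{<\omega}2$ we can
recursively choose $\eta_s<\mu$ and
$q_{s^\frown0},q_{s^\frown1}\leq q_s$ deciding ``$\eta_s\in\dot b$'' in
opposite ways. Let $x=\omega\cup\{\eta_s:s\in{}^{<\omega}2\}$. For each
$z\in{}^\omega2$, some lower bound of
$\langle q_{z\res k}:k<\omega\rangle$ forces $\dot b\cap x$ to equal a
particular $y_z\in F_x$. The $y_z$ are pairwise distinct. Since $W$ and
$L[K]$ have the same reals, $F_x$ is uncountable in $L[K]$, a
contradiction.
\end{proof}

By Lemmas \ref{factor}--\ref{fails}, $L[K]$ is a model of Theorem
\ref{main}$(b)$.

\section{Proof that Con$(b)$ implies Con$(a)$}

If $\KH(\lambda^{+n},\lambda)$ fails, then Theorem \ref{inner} shows that
$\lambda^{+(n+1)}$ is inaccessible in $L$. So it remains only to prove
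Theorem \ref{inner}.

We use two standard facts (see \cite{Ka}, Section 3). Let $\xi>\omega$ be a
limit ordinal and let $A\subseteq\xi$. First, $(L_\xi[A],\in,A)$ has a
well-ordering definable without parameters. Second, if $N$ is an elementary
submodel of this structure and $\pi$ is its transitive collapsing map, then
$\pi[N]=L_\beta[\pi[A\cap N]]$ for some $\beta$ (condensation).

Let $\lambda<\mu$ be as in Theorem \ref{inner}. Then $\mu^+=(\rho^+)^L$ for
some $L$-cardinal $\rho\geq\mu$. Choose $A\subseteq\mu$ so that:
\begin{itemize}
\item[(A1)] $A\setminus\lambda$ codes a well-ordering of $\mu$ of type
$\rho$, whence $(\mu^+)^{L[A]}=\mu^+$;
\item[(A2)] if some $B\subseteq\lambda$ satisfies
$(\lambda^+)^{L[B]}=\lambda^+$, then $A\cap\lambda$ is such a set.
\end{itemize}

From now on $b$ ranges over $\mathcal P(\mu)\cap L[A]$, a set of size at
least $\mu^+$. For each $b$, choose a limit ordinal $\xi>\mu$ with
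$b\in L_\xi[A]$, and let
\[
\mathfrak A_b=(L_\xi[A],\in,A,\mu,b),
\]
where $\mu$ and $b$ are constants. List the formulas of this language as
$\langle\varphi_k:k<\omega\rangle$. Define
$h_b:\omega\times\mu^{<\omega}\to\mu$ by letting $h_b(k,\vec v)$ be the
least $\zeta<\mu$ such that $\mathfrak A_b\models\varphi_k(\zeta,\vec v)$,
and $0$ if there is none. One fixed formula defines the characteristic
function of $b$ in each $\mathfrak A_b$, so $b\mapsto h_b$ is injective.

For $Y\subseteq\mu$, write $h_b|Y$ for the restriction of $h_b$ to
$\omega\times Y^{<\omega}$. Call $Y$ \emph{$b$-closed} if $h_b|Y$ takes its
values in $Y$. In that case the elements of $\mathfrak A_b$ definable from
parameters in $Y$ form an elementary submodel $N$ with $N\cap\mu=Y$. Its
transitive collapse has the form
\[
(L_\beta[A_Y],\in,A_Y,\eta,\bar b).
\]
Here $\eta$ is the order type of $Y$, and $A_Y$ is the image of $A\cap Y$
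under the order isomorphism $Y\to\eta$. Neither depends on $b$. We record
three properties.
\begin{itemize}
\item[(C1)] $Y$, $\beta$ and $\bar b$ determine $h_b|Y$. Indeed, the order
isomorphism carries $h_b|Y$ to the function defined in the same way over
the collapsed structure.
\item[(C2)] $\beta<(\eta^+)^{L[A_Y]}$, because the collapsed structure
belongs to $L[A_Y]$ and each of its elements is definable in it from
ordinals below $\eta$.
\item[(C3)] $\eta$ is a cardinal in $L_\beta[A_Y]$, because $\mu$ is a
cardinal in $\mathfrak A_b$.
\end{itemize}

\begin{claim}\label{count}
Suppose that $\lambda+1\subseteq Y\subseteq\mu$ and $|Y|=\lambda$. Then
\[
|\{h_b|Y: Y\text{ is $b$-closed}\}|\leq\lambda.
\]
\end{claim}

\begin{proof}
Here $\lambda<\eta<\lambda^+$ and $A_Y\cap\lambda=A\cap\lambda$. Since
$\bar b\in L_\beta[A_Y]$, it suffices by (C1) to bound $\beta$ by an ordinal
below $\lambda^+$ that does not depend on $b$. If
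$(\eta^+)^{L[A_Y]}<\lambda^+$, then (C2) provides the bound.

Otherwise $(\eta^+)^{L[A_Y]}=\lambda^+$, so any $B\subseteq\lambda$ coding a
copy of $(\eta,<,A_Y)$ satisfies $(\lambda^+)^{L[B]}=\lambda^+$. By (A2),
there is a surjection from $\lambda$ onto $\eta$ in
$L[A\cap\lambda]\subseteq L[A_Y]$. By condensation it lies in
$L_\zeta[A_Y]$ for some $\zeta<\lambda^+$. Now (C3) gives $\beta<\zeta$.
\end{proof}

Our family will consist of the sets
\[
t_b=\{h_b|\gamma:\lambda<\gamma<\mu\text{ and $\gamma$ is $b$-closed}\}.
\]
As $\mu$ is regular and uncountable, the $b$-closed ordinals are unbounded
in $\mu$. Hence $\bigcup t_b=h_b$, and there are at least $\mu^+$ distinct
sets $t_b$. Let $U=\bigcup_b t_b$. By (C1) and (C2), each $h_b|\gamma\in U$
is determined by ordinals $\gamma,\beta<\mu$ and an element of
$L_\beta[A\cap\gamma]$. So $|U|=\mu$.

\begin{claim}\label{traces}
For each $x\in[U]^\lambda$, there are at most $\lambda$ sets $t_b\cap x$.
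\end{claim}

\begin{proof}
In $V$, take $M\prec H(\mu^+)$ of size $\lambda$ with
$x\cup(\lambda+1)\subseteq M$. It is enough to count the nonempty sets
$t_b\cap M$. Let
\[
\Gamma_b=\{\gamma<\mu:h_b|\gamma\in t_b\cap M\},\qquad
\alpha_b=\sup\Gamma_b.
\]
Then $\Gamma_b\subseteq M$, and $t_b\cap M$ is determined by
$h_b|\alpha_b$. If $\Gamma_b$ has a largest element, then
$h_b|\alpha_b\in M$, which leaves at most $\lambda$ possibilities.

Otherwise $\alpha_b$ is a limit point of $M\cap\mu$. There are at most
$\lambda$ such points, so fix one, $\alpha$, and consider only those $b$ for
which $\Gamma_b$ is an unbounded subset of $\alpha$. Put $Y=M\cap\alpha$,
and note that $\lambda+1\subseteq Y$. For $\gamma\in\Gamma_b$, the set
$M\cap\gamma$ is $b$-closed, because $\gamma$ is $b$-closed and
$h_b|\gamma\in M$. Hence $Y$, the increasing union of these sets, is
$b$-closed. By Claim \ref{count}, there are at most $\lambda$ possibilities
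for $h_b|Y$.

Finally, suppose that $b$ and $b'$ are both under consideration and that
$h_b|Y=h_{b'}|Y$. For $\gamma\in Y$, the functions $h_b|\gamma$ and
$h_{b'}|\gamma$ belong to $M$, since $\gamma\in M$ and longer restrictions
of $h_b$ and $h_{b'}$ belong to $M$. They agree at every argument in $M$,
so they are equal by elementarity. As $Y$ is unbounded in $\alpha$, we get
$h_b|\alpha=h_{b'}|\alpha$, and therefore $t_b\cap M=t_{b'}\cap M$.
\end{proof}

After $U$ is identified with $\mu$, the sets $t_b$ witness
$\KH(\mu,\lambda)$. This proves Theorem \ref{inner}, and with it Theorem
\ref{main}. \hfill$\Box$

\section{Open problems}

In the model of Section 2, a single family witnesses
$\KH(\aleph_n,\aleph_i)$ for every $i$ with $0<i<n$, while no family does so
for $i=0$. Friedman and Golshani \cite{FG} ask whether, under $\GCH$, the
hypothesis can instead hold for $i=0$ and fail for $i=1$. Wu \cite{Wu}
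determines, relative to large cardinals, which combinations of
$\KH(\aleph_1,\aleph_0)$, $\KH(\aleph_2,\aleph_0)$ and
$\KH(\aleph_2,\aleph_1)$ are consistent. We leave the general pattern as a
question.

\begin{question}
Let $n\geq3$. For which $S\subseteq n$ is it consistent, relative to one
inaccessible cardinal, that $\GCH$ holds and
$S=\{i<n:\KH(\aleph_n,\aleph_i)\}$?
\end{question}

\end{document}
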